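# Anomalous energy transport in long-range interacting spin chains at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy transport in spin chains whose couplings decay as $r^{-\alpha}$. Nishikawa and Saito bounded the equal-time current correlation from above at high temperature, and inferred from simulations and hydrodynamics that the thermal conductivity diverges for $\alpha<3/2$. We prove this divergence for the Hamiltonian dynamics of classical and quantum spins at every positive temperature. The time-averaged Green–Kubo integral grows at least as $N^{3-2\alpha}$ for $1<\alpha<3/2$ and as $\ln N$ at $\alpha=3/2$, with a prefactor independent of the time cutoff. The theorem covers the transverse Ising chain and anisotropic XY and XYZ chains with couplings of one sign. It assumes no decay of correlations in space or time. For classical spins at high temperature we also obtain the exact amplitude. The threshold $3/2$ has an exception: in the isotropic Heisenberg chain at high temperature, the current correlation is bounded for every $\alpha>1$. Finally, we extend the classical upper bound, in any dimension, to all temperatures at which the static structure factor is bounded.

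---

*Introduction.—* Interactions that decay as a power $r^{-\alpha}$ of the distance occur in dipolar magnets and can be engineered with trapped ions and Rydberg atoms [1]. They allow a conserved quantity to jump over long distances, which can destroy ordinary diffusion. For a conserved magnetization, simulations and perturbative arguments place the change at $\alpha=3/2$ in one dimension [2,3]. For energy, exact results exist for harmonic chains with stochastic momentum exchange, where the current correlation of the pinned chain diverges with the system size when $\alpha\le3/2$ [4].

Nishikawa and Saito [5] took up the energy problem for interacting spins. From a high-temperature clustering theorem for cumulants, they showed that the equal-time correlation of the total current is at most of order $N^{3-2\alpha}+\text{const}$. Their simulations and fluctuating hydrodynamics indicate that the conductivity does diverge for $\alpha<3/2$. An upper bound cannot establish this. A static lower bound would not determine the long-time Green–Kubo integral either, because the integral can cancel, as it does when the current is a total time derivative. More recent simulations of quantum Heisenberg chains concern $\alpha\ge2$ [6].

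This paper answers three questions. Can the divergence be derived from the equations of motion? Does it persist at low temperature, where these chains can order and cluster expansions fail? Does it occur in every model of the family?

Theorem 1 answers the first two affirmatively. Its proof projects the time-integrated current onto a test observable, an idea that goes back to Mazur [7]. Prosen [8] and Doyon [9] developed it for quadratically extensive charges. The mechanism of Ref. [9] needs ballistic modes and, as explained in Ref. [10], gives no bound on energy transport in generic Hamiltonian chains. Our test observable is quadratic in *nonconserved* spin fluctuations. The Kubo–Martin–Schwinger (KMS) condition controls its norm, so no clustering is needed. Theorem 2 gives the exact amplitude, Theorem 3 answers the third question negatively, and Theorem 4 extends the upper bounds of Ref. [5].

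*Setup and thermal conductivity.—* Consider a ring of $N$ sites, with $N$ odd so that every displacement has a unique representative $|r|<N/2$. The Hamiltonian is

$$
H=-\sum_{x<y}K(x-y)\sum_{a=1}^3J_aS^a_xS^a_y+\sum_x\mathbf h\cdot\mathbf S_x,
\tag{1}
$$

where $K(r)=|r|^{-\alpha}$, $K(0)=0$ and $\alpha>1$. It includes all the chains of Ref. [5].

The spins are either classical unit vectors or quantum spins of any fixed size. The symbol $\{A,B\}$ denotes the Poisson bracket or $-i[A,B]$, respectively. In both cases $\{S^a_x,S^b_y\}=\delta_{xy}\varepsilon_{abc}S^c_x$ and $\dot A=\{A,H\}$. We write $\langle\cdot\rangle$ for the Gibbs average at temperature $T=1/\beta$, use semicolons for cumulants, and set $M^a=\sum_xS^a_x$.

The total energy current is (Appendix A)

$$
\mathcal J=\frac12\sum_aJ_a\sum_{x,y}w(x-y)\,\dot S^a_xS^a_y,\qquad w(r)=rK(r).
\tag{2}
$$

Let $C_N(t)=N^{-1}\operatorname{Re}\langle\mathcal J(t)\mathcal J\rangle$. Averaging the Green–Kubo integral over upper limits in $[0,\tau]$ gives

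$$
\kappa_N(\tau)=\beta^2\int_0^\tau\Big(1-\frac t\tau\Big)C_N(t)\,dt=\frac{\beta^2\langle Q^2\rangle}{2N\tau},
\qquad Q=\int_0^\tau\mathcal J(t)\,dt.
\tag{3}
$$

The conductivity is obtained by taking $N\to\infty$ first and then $\tau\to\infty$. The relevant scale is

$$
\Lambda_N=\frac12\sum_rw(r)^2\asymp
\begin{cases}N^{3-2\alpha},&\alpha<3/2,\\ \ln N,&\alpha=3/2,\\ 1,&\alpha>3/2.\end{cases}
\tag{4}
$$

We call the Gibbs state *clustering* if its cumulants up to order six obey the power-law bound recalled in Appendix C. By Theorem 1 of Ref. [5], this holds at high temperature.

*Divergence at all temperatures.—* Our main result is a lower bound on the dynamical quantity (3).

**Theorem 1.** *Let the spins be classical or quantum, $1<\alpha\le3/2$ and $0<T<\infty$. Suppose that, for some $a$, $J_a\ne0$ and $M^a$ is not conserved.*

*(i) If $J_1,J_2,J_3$ are all nonnegative or all nonpositive, there is $c>0$ such that, for all large $N$,*

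$$
\kappa_N(\tau)\ge c\,\Lambda_N\qquad\text{whenever }1\le\tau\le c\ln\Lambda_N.
\tag{5}
$$

*(ii) If $\mathbf h=0$ and the state is clustering, then for couplings of any signs there is $c>0$ such that $\liminf_N\kappa_N(\tau)/\Lambda_N\ge c$ for every $\tau\ge1$.*

*In both cases the Green–Kubo conductivity is infinite.*

The nonconservation hypothesis holds for the Ising chain in any nonzero transverse field. In zero field it fails only for the isotropic chain and for chains with at most one nonzero coupling, which have $\mathcal J=0$. Part (i) includes ordered phases and critical points.

The constant $c$ does not depend on $\tau$, and this excludes cancellation in the time integral. A total time derivative of amplitude $\Lambda_N$ would give only $\Lambda_N/\tau$. The theorem covers the regime simulated in Ref. [5], where the time cutoff is fixed and $N$ grows.

The proof has three steps and is given in the Supplementary Material (SM). First, the KMS condition turns correlations of the test observable into nested brackets, which are summable at any temperature. Second, these brackets reduce to squares of a coarse-grained response of $M^a$, and squares cannot cancel under time integration. Third, that response cannot vanish unless $M^a$ is conserved.

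*Exact amplitude and the isotropic point.—* In a clustering state the leading term can be computed. Define $G_{ab}(t)=N^{-1}\langle M^a;M^b(t)\rangle$.

**Theorem 2.** *For classical spins in a clustering state with $1<\alpha\le3/2$,*

$$
\frac{C_N(t)}{\Lambda_N}=\frac12\sum_{a,b}J_aJ_b\Big[\dot G_{ab}(t)^2-G_{ab}(t)\ddot G_{ab}(t)\Big]+o(1)
\tag{6}
$$

*as $N\to\infty$, uniformly on bounded time intervals.*

The square bracket equals $2\dot G_{ab}^2-\tfrac12\partial_t^2(G_{ab}^2)$. Moreover $G$ is bounded, $G(0)$ is symmetric and $\dot G(0)$ is antisymmetric. Integration therefore gives

$$
\frac{\kappa_N(\tau)}{\Lambda_N}=\beta^2\sum_{a,b}J_aJ_b\int_0^\tau\Big(1-\frac t\tau\Big)\dot G_{ab}(t)^2dt+O(\tau^{-1})+o(1).
\tag{7}
$$

This has the golden-rule form for energy exchange between two distant regions, each of which evolves with the full interacting dynamics. It also shows that the order $\Lambda_N$ in Theorem 1 is exact in this regime.

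The right side of (6) vanishes when all components of $\mathbf M$ are conserved. In that case no weaker divergence remains.

**Theorem 3.** *Let $J_1=J_2=J_3$ and $\mathbf h=0$, for classical or quantum spins in a clustering state. Then $\sup_{N,t}|C_N(t)|<\infty$ for every $\alpha>1$.*

Thus the bound of Ref. [5], whose exponent was proposed there to be attained independently of the model, is not tight at the isotropic point. Theorems 1(ii) and 3 classify the zero-field XYZ chains at high temperature for $1<\alpha\le3/2$. At fixed $\tau\ge1$, $\kappa_N(\tau)$ diverges if and only if at least two couplings are nonzero and the three are not all equal.

*Upper bound and higher dimensions.—* On the torus $\mathbb Z_N^D$, let $K$ be any even coupling with $K(0)=0$ and $\sum_r|K(r)|\le g$. Set $w(r)=r_1K(r)$ in (2) and in the definition of $\Lambda_N$, and normalize $C_N$ by $N^{-D}$. Let

$$
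\chi_N=\max_{a,\ q\ne0}N^{-D}\Big\langle\Big|\sum_xe^{iq\cdot x}S^a_x\Big|^2\Big\rangle .
$$

**Theorem 4.** *For classical spins, at every temperature and in every dimension,*

$$
|C_N(t)|\le C(1+\chi_N)\Lambda_N,
\tag{8}
$$

*where $C$ depends only on $T$, $g$, $J_a$ and $\mathbf h$.*

For $K=|r|^{-\alpha}$, the scale $\Lambda_N$ is bounded when $\alpha>1+D/2$. The classical bounds of Ref. [5] on $C_N(0)$ therefore hold wherever the two-point quantity $\chi_N$ is bounded. Higher cumulants play no role.

The theorem also reaches the range $0\le\alpha\le D$, left open in Ref. [5], if the coupling is normalized by $\sum_rK(r)=1$. Then $\Lambda_N\le\frac12\max_r|r|^2K(r)$, which is bounded for $D\ge2$. The Bakry–Émery criterion [11] states that $\mathrm{Ric}+\beta\,\mathrm{Hess}\,H\ge\frac12$ implies $\operatorname{Var}F\le2\langle|\operatorname{grad}F|^2\rangle$. On a product of unit spheres $\mathrm{Ric}=1$, and $\|\mathrm{Hess}\,H\|\le2g\max_a|J_a|+|\mathbf h|$. Hence $\chi_N\le2$ at high temperature, and $C_N(t)$ is bounded for all $\alpha\ge0$ when $D\ge2$.

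*Summary and outlook.—* We have proved that the Green–Kubo conductivity of the chains in Theorem 1(i) diverges for $1<\alpha\le3/2$ at every temperature, for classical and quantum spins. The divergence is carried by the time dependence of the total magnetization, and at high temperature it disappears at the isotropic point.

Two problems remain open. We have not proved that the conductivity is finite when $C_N(t)$ is bounded, which requires decay in time. Nor does the window in (5) reach the times of order $N^{2\alpha-1}$ on which the Lévy profile of Ref. [5] should develop.

## End Matter

*Appendix A: The energy current.—* Let $b_{xy}=-K(x-y)\sum_aJ_aS^a_xS^a_y$. The local energy is $\hat h_x=\frac12\sum_yb_{xy}+\mathbf h\cdot\mathbf S_x$. The equation of motion is $\dot{\mathbf S}_x=\mathbf B_x\times\mathbf S_x$, with $B^a_x=h_a-J_a\sum_yK(x-y)S^a_y$.

Let $\circ$ denote the symmetrized product. Then $\sum_a\dot S^a_x\circ B^a_x=0$, so

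$$
\partial_t\hat h_x=\sum_yj_{xy},\qquad
j_{xy}=\tfrac12K(x-y)\sum_aJ_a\big(\dot S^a_x\circ S^a_y-S^a_x\circ\dot S^a_y\big).
$$

The total current $\frac12\sum_{x,y}(x-y)j_{xy}$ equals (2). The symmetrization can be dropped because $[\dot S^a_x,S^a_y]$ is symmetric in $x,y$, while $w$ is odd.

Reference [5] uses $\mathcal J'=\frac12\sum_{x,y}(x-y)\{\hat h_x,\hat h_y\}$. Writing $d(\cdot)$ for the representative of a displacement and expanding both currents gives

$$
\mathcal J'-\mathcal J=\frac18\sum_{x,m,y}\big[d(x-y)-d(x-m)-d(m-y)\big]\{b_{xm},b_{my}\}.
\tag{A1}
$$

Only triangles that wind around the ring contribute. The difference is therefore absent on the infinite line, and it vanishes identically for the Ising chain. Theorem 1 holds for both definitions, as shown at the end of Sec. S.III.

*Appendix B: The KMS identities.—* The classical [12] and quantum [13] KMS conditions take the common form

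$$
\langle\{A,F\}\rangle=\langle F\,\mathcal DA\rangle,\qquad
\mathcal DA=\begin{cases}\beta\dot A&\text{(classical)},\\ -i\,[A(i\beta)-A]&\text{(quantum)}.\end{cases}
\tag{B1}
$$

They follow from integration by parts and from cyclicity of the trace, respectively. Applying (B1) twice, with the Leibniz rule, gives

$$
\langle\{A,\{B,F\}\}\rangle=\big\langle F\,(\mathcal DA\,\mathcal DB-\{B,\mathcal DA\})\big\rangle.
\tag{B2}
$$

This is the analogue of the iterated divergence in Malliavin calculus.

Put $\beta_q=0$ and $\sigma(\omega)=\beta\omega$ for classical spins. Put $\beta_q=\beta/2$ and $\sigma(\omega)=2\sinh(\beta\omega/2)$ for quantum spins. We use the inner product

$$
(F,G)=\langle F^*G(i\beta_q)\rangle,
$$

which satisfies $(F^*,G^*)=\overline{(F,G)}$.

For a symbol $f(\omega)=\int\check f(t)e^{i\omega t}dt$, write $A[f]=\int\check f(t)A(t)\,dt$. A time derivative has symbol $i\omega$, and $(\mathcal DA)(-i\beta_q)=A[i\sigma]$.

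For Hermitian $A$ we have $(A,A(t))=\int e^{i\omega t}d\nu_A$ with $\nu_A$ positive and even. Moreover,

$$
\langle A^2\rangle=\int\cosh(\beta_q\omega)\,d\nu_A\ge(A,A),\qquad
\langle\{A,A(t)\}\rangle=\int\sigma(\omega)\sin(\omega t)\,d\nu_A.
\tag{B3}
$$

Since $|e^{i\omega s}-1|^2\cosh(\beta_q\omega)\le C(1+s^2)\,\omega\sigma(\omega)$, it follows that

$$
\langle(A(s)-A)^2\rangle\le C(1+s^2)\,\langle\{A,\dot A\}\rangle.
\tag{B4}
$$

*Appendix C: The clustering condition.—* The state is clustering if the following holds uniformly in $N$. For $n\le6$, every $m$, and observables $O_j$ on disjoint sets $X_j$ of at most $m$ sites,

$$
|\langle O_1;\dots;O_n\rangle|\le C_m\prod_j\|O_j\|\sum_{P}\prod_{i=1}^{n-1}\operatorname{dist}(X_{P_i},X_{P_{i+1}})^{-\alpha},
\tag{C1}
$$

where $P$ runs over permutations. Theorem 1 of Ref. [5] gives (C1) for classical and quantum spins above a threshold temperature. It implies

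$$
\sum_{x_2,\dots,x_n}\big|\langle S^{a_1}_{x_1};\dots;S^{a_n}_{x_n}\rangle\big|\le C\qquad(n\le6).
\tag{C2}
$$

Coinciding sites are handled by induction. A cumulant with adjacent entries $A,B$ equals the cumulant with the single entry $AB$, minus products of two lower cumulants, one containing $A$ and the other $B$.

Theorems 1(i) and 4 do not use this appendix.

---

# Supplementary Material

Constants $c,C,\lambda$ may depend on the model and the temperature, but not on $N$ or $\tau$. The norm $\|\cdot\|$ is the supremum or operator norm. We write

$$
LF=\{F,H\},\quad U_t=e^{tL},\quad\nabla^a_xF=\{S^a_x,F\},\quad\Lambda=\Lambda_N,\quad\theta=\frac{\alpha-1}2,\quad\gamma=\frac{\alpha-1}8 .
$$

Component indices are dropped where they do not matter. Sections S.I–S.III assume $1<\alpha\le3/2$.

## S.I. Summability of nested brackets

We need a bound of Lieb–Robinson type [14,15]. The following proof treats classical and quantum spins together.

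**Lemma 1.** *Let $k\le3$, and let $\partial$ be any partial derivative of order at most five in $t_0,\dots,t_k$. Then*

$$
\sum_{x_1,\dots,x_k}(1+\max_i|x_i|)^\theta\,\big\|\partial\{S_{x_k}(t_k),\dots\{S_{x_1}(t_1),S_0(t_0)\}\dots\}\big\|\le Ce^{\lambda\sum_i|t_i|}.
$$

*Proof.* For $\vartheta\in\{0,\theta\}$ define

$$
\|F\|_{m,\vartheta}=\|F\|+\sum_{j=1}^m\sum_{x_1,\dots,x_j}(1+\max_i|x_i|)^\vartheta\,\|\nabla_{x_j}\cdots\nabla_{x_1}F\|,
$$

with components summed as well.

The Jacobi identity gives $[\nabla_x,L]F=-\{\dot S_x,F\}$. By the Leibniz rule, this is a combination with bounded coefficients of

$$
\nabla_xF,\qquad\sum_yK(x-y)\,S_x\nabla_yF,\qquad\sum_yK(x-y)\,(\nabla_xF)S_y .
$$

Now commute $L$ through a string $\nabla_{\mathbf x}=\nabla_{x_j}\cdots\nabla_{x_1}$. Each outer $\nabla$ acts either on $F$ or on the explicit spin. In the latter case its site must be $x$ or $y$, and the result is again a spin component.

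Every resulting term contains a string of length at most $j$ acting on $F$, and that string contains $x$ or $y$. For a fixed such string, at most one site remains to be summed. The weight of the original string exceeds the weight of the new one by at most a factor $(1+|x-y|)^\vartheta$. Since $\sum_rK(r)(1+|r|)^\theta\le C$, we obtain

$$
\sum_{\mathbf x}(1+\max_i|x_i|)^\vartheta\,\|[\nabla_{\mathbf x},L]F\|\le C_j\|F\|_{j,\vartheta}.
$$

We have $\partial_t\nabla_{\mathbf x}U_tF=L\nabla_{\mathbf x}U_tF+[\nabla_{\mathbf x},L]U_tF$, and $U_t$ preserves $\|\cdot\|$. Duhamel's formula and Grönwall's inequality give

$$
\|U_tF\|_{m,\vartheta}\le e^{C_m|t|}\|F\|_{m,\vartheta}.
$$

Since $\|LG\|\le C\sum_x\|\nabla_xG\|$, we also have $\|LF\|_{m,\vartheta}\le C\|F\|_{m+1,\vartheta}$. Directly from the definition,

$$
\sum_x\|\nabla_xF\|_{m,\vartheta}\le\|F\|_{m+1,\vartheta},\qquad
\sum_x(1+|x|)^\theta\|\nabla_xF\|_{m,0}\le\|F\|_{m+1,\theta}.
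$$

The nested bracket equals $U_{t_k}\nabla_{x_k}U_{t_{k-1}-t_k}\cdots\nabla_{x_1}U_{t_0-t_1}S_0$, and time derivatives insert factors of $L$. Bound the weight by $\sum_i(1+|x_i|)^\theta$, apply these estimates successively, and use $\|S_0\|_{m,\theta}\le C_m$. ∎

## S.II. Fluctuations of a nonconserved magnetization

**Lemma 2.** *If $M=M^a$ is not conserved, then $\langle\ddot M^2\rangle\ge cN$ at every positive temperature.*

*Proof.* Put $F=\ddot M$, and let $\langle\cdot\rangle_0$ be the infinite-temperature average.

*Step 1: infinite temperature.* Take $a=3$ without loss of generality. Then

$$
\dot M=(J_2-J_1)\sum_{x\ne y}K(x-y)S^1_xS^2_y+\sum_x(h_1S^2_x-h_2S^1_x).
$$

These monomials are orthogonal, so $\dot M\neq0$ implies $\langle\dot M^2\rangle_0\ge cN$. Also $\langle\dot M^2\rangle_0=-\langle MF\rangle_0$ and $\langle M^2\rangle_0\le CN$. Hence $\langle F^2\rangle_0\ge cN$.

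The operator $-\sum_{x,b}(\nabla^b_x)^2$ has eigenvalues $\sum_xl_x(l_x+1)$ with integers $l_x\ge0$, and its kernel consists of the constants. Since $\langle F\rangle_0=0$,

$$
\sum_{x,b}\langle(\nabla^b_xF)^2\rangle_0\ge2\langle F^2\rangle_0 .
$$

By translation invariance, some $X=\nabla^b_0F$ satisfies $\langle X^2\rangle_0\ge c_0>0$. Lemma 1 gives

$$
\|X\|+\sum_x(1+|x|)^\theta\|\nabla_xX\|\le C.
$$

*Step 2: finite temperature.* This step is a quantitative form of the faithfulness of Gibbs states [13]. Let $\mathbb E_\Omega$ average over independent rotations of the spins in $\Omega=[-m,m]$. Then

$$
\|\mathbb E_\Omega X^2-\langle X^2\rangle_0\|\le C\sum_{|x|>m}\|\nabla_xX^2\|\le Cm^{-\theta}.
$$

Fix $m$ so that the right side is below $c_0/2$. Then some rotation $O$ of the spins in $\Omega$ turns $X^2$ into an observable with Gibbs average at least $c_0/2$.

For classical spins, $O$ changes $H$ by at most $Cm$. Hence $\langle X^2\rangle\ge e^{-C\beta m}c_0/2$.

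For quantum spins, let $O^\zeta$ be the average of $O(t)$ against a Gaussian of standard deviation $\zeta$, and let $\rho$ be the Gibbs state. Then $\|O-O^\zeta\|\le Cm\zeta$. Shifting the time contour by $i\beta/2$ gives $\|\rho^{-1/2}O^\zeta\rho^{1/2}\|\le e^{\beta^2/8\zeta^2}$. In the Hilbert–Schmidt norm,

$$
\sqrt{c_0/2}\le\|XO\rho^{1/2}\|_{\rm HS}\le Cm\zeta+e^{\beta^2/8\zeta^2}\langle X^2\rangle^{1/2}.
$$

Choose $\zeta$ small. In both cases we obtain $\langle X^2\rangle\ge c$.

*Step 3: an extensive bound.* We use a Cramér–Rao argument. Let $A_x$ be a Gaussian time average of $S^b_x$ of fixed width, and put $X_x=\{A_x,F\}$. By Lemma 1, $\|X_0-X\|$ is at most a constant times the width. For a small enough width, $\langle X_0^2\rangle\ge c$.

Define $Y=\sum_x(X_x\,\mathcal DA_x-\{A_x,X_x\})$. By (B1), every observable $B$ satisfies

$$
\langle BY\rangle=\sum_x\langle\{A_x,B\}X_x\rangle .
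$$

The choice $B=F$ gives $\langle FY\rangle=N\langle X_0^2\rangle\ge cN$. The choice $B=Y^*$ gives

$$
\langle Y^*Y\rangle\le N\|X_0\|\,\|\{A_0,Y^*\}\|\le CN.
$$

The last bound is Lemma 1 with $k\le3$, since $A_x$ and $\mathcal DA_x$ are time integrals of $S^b_x(t)$ against kernels with Gaussian decay. The Cauchy–Schwarz inequality now gives $\langle F^2\rangle\ge cN$. ∎

## S.III. Proof of Theorem 1

### A. The coarse-grained response

Let $r_0=\lceil N^{3/4}\rceil$ and define

$$
v(r)=w(r)\,\mathbf 1_{r>r_0},\qquad V=\sum_rv(r)^2 .
$$

For large $N$ we have $c\Lambda\le V\le\Lambda$, including at $\alpha=3/2$.

Both $u=v$ and $u=w$ are bounded by one and have bounded total variation on the ring. Therefore

$$
\|u(\cdot+d)-u\|_{\ell^2}\le C\min(|d|,\Lambda)^{1/2}\le C|d|^\theta\Lambda^{1/2-\theta}.
\tag{S.1}
$$

Let $\pi$ be the probability distribution on the ring proportional to $(r_0+|r|)^{2-2\alpha}$. By telescoping, this function differs from $v(r)^2+v(-r)^2$ by $O(r_0^{3-2\alpha})=O(\Lambda^{3/4})$ in $\ell^1$. Hence

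$$
\sum_r\Big|\pi(r)-\frac{v(r)^2+v(-r)^2}{2V}\Big|\le C\Lambda^{-1/4},\qquad\max_r\pi(r)\le C\Lambda^{-1}.
\tag{S.2}
$$

The function $\pi$ is convex and decreasing in $|r|$. As in Pólya's criterion, it is a nonnegative combination of a constant and of triangles $(m-|r|)_+$ with $m<N/2$. Each triangle is the autocorrelation of the indicator of an arc. Thus $\hat\pi\ge0$, and $\pi=\eta*\eta$ for a real even $\eta$ with $\sum_z\eta(z)=1$.

For a family of translates $X_z$, put $\bar X=\sum_z\eta(z)X_z$. Then

$$
\langle\bar X\rangle=\langle X_0\rangle,\qquad\langle\bar X\bar Y\rangle=\sum_r\pi(r)\langle X_rY_0\rangle .
$$

Define the Hermitian response observables and their correlation by

$$
R^{ab}_z(t)=\{M^a,S^b_z(t)\},\qquad
\Gamma(t,t')=\sum_{a,b}J_aJ_b\operatorname{Re}\langle\bar R^{ab}(t)\bar R^{ab}(t')\rangle .
$$

The function $\Gamma$ is symmetric. We do not assume that the expectation in it factorizes.

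### B. Reduction of the second-order response

**Lemma 3.** *For $u\in\{v,w\}$, with a suitably enlarged $\lambda$,*

$$
\begin{aligned}
&\frac1{NV}\sum_{a,b}J_aJ_b\sum_{x,y,z,z'}v(x-y)\,u(z-z')\operatorname{Re}\big\langle\{S^a_x(s),\{S^a_y(s'),S^b_z(t)S^b_{z'}(t')\}\}\big\rangle\\
&\quad=\Gamma(t-s,t'-s')-\mathbf 1_{u=w}\,\Gamma(t'-s,t-s')+O\big(\Lambda^{-\gamma}e^{\lambda(|s|+|s'|+|t|+|t'|)}\big).
\end{aligned}
$$

*The same estimate holds with $\partial_t$ applied to the left side and to the two main terms.*

*Proof.* We omit the exponential factors, which all come from Lemma 1. Nothing changes if $S_z(t)$ is replaced by $\dot S_z(t)$. The Leibniz rule gives four terms.

*Both brackets on the same spin.* Suppose they act on $S_z(t)$. Bound the other spin by its norm and use $\sum_r|u(r)|\le CN^{2-\alpha}$. On the support of $v$ we have $v\le r_0^{1-\alpha}$ and $\max(|x-z|,|y-z|)>r_0/2$. Before division by $NV$, Lemma 1 bounds this term by

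$$
CN\cdot N^{2-\alpha}r_0^{1-\alpha-\theta}\le CN\cdot N^{3-2\alpha-\gamma}\le CN\Lambda^{1-\gamma}.
$$

The same bound holds when both brackets act on $S_{z'}(t')$.

*The direct term.* This is $\{S_x(s),S_z(t)\}\{S_y(s'),S_{z'}(t')\}$. Put $x=z+i$, $y=z'+j$ and $r=z-z'$. By (S.1),

$$
\sum_r|u(r)|\,|v(r+i-j)-v(r)|\le C(1+|i|)^\theta(1+|j|)^\theta\Lambda^{1-\theta}.
$$

By Lemma 1 we may therefore replace $v(x-y)$ by $v(r)$, at a cost $O(N\Lambda^{1-\theta})$. Summing over $i,j$ leaves

$$
N\sum_rv(r)u(r)\,\big\langle U_sR_r(t-s)\;U_{s'}R_0(t'-s')\big\rangle .
$$

Here $vu=v^2$, and the expectation is even in $r$ by reflection symmetry. By (S.2), the expression equals

$$
NV\big\langle U_s\bar R(t-s)\;U_{s'}\bar R(t'-s')\big\rangle+O(N\Lambda^{3/4}).
$$

It remains to remove $U_s$ and $U_{s'}$. For $X_z=R_z(t-s)$, inequality (B4) gives

$$
\langle(U_s\bar X-\bar X)^2\rangle\le C(1+s^2)\max_r\pi(r)\sum_r\|\{X_r,LX_0\}\| .
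$$

The Jacobi identity $\{\{A,B\},F\}=\{A,\{B,F\}\}-\{B,\{A,F\}\}$ turns the last sum into triple nested brackets, which Lemma 1 bounds. The right side is therefore $O(\Lambda^{-1})$. Since $\langle\bar X^2\rangle\le\|X_0\|^2$, the Cauchy–Schwarz inequality removes $U_s$, and likewise $U_{s'}$, at a cost $O(NV\Lambda^{-1/2})$. This yields the first main term.

*The exchange term.* This is $\{S_y(s'),S_z(t)\}\{S_x(s),S_{z'}(t')\}$. The same steps apply with $v(r)u(-r)$ in place of $v(r)u(r)$. That product is zero for $u=v$ and equals $-v(r)^2$ for $u=w$, which yields the second main term. ∎

### C. The test observables

For $f(\omega,\omega')=\int\check f(s,s')e^{i\omega s+i\omega's'}ds\,ds'$, define

$$
\|f\|_\lambda=\int|\check f(s,s')|\,e^{\lambda(|s|+|s'|)}ds\,ds',\qquad
\mathcal P(f)=\int\check f(s,s')\,\Gamma(s,s')\,ds\,ds' .
$$

If measures are allowed as kernels, the symbols of finite norm form a unital Banach algebra under pointwise multiplication. For a real kernel put

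$$
\ell_f(F)=\sum_aJ_a\sum_{x,y}v(x-y)\int\check f(s,s')\,\langle\{S^a_x(s),\{S^a_y(s'),F\}\}\rangle\,ds\,ds' .
$$

Let $\Xi=-\sigma(\omega)\sigma(\omega')$. By (B2), $\ell_f(F^*)=(F,Z_f)$ for every $F$, where

$$
Z_f=\sum_aJ_a\sum_{x,y}v(x-y)\int\Big[(\Xi f)^{\vee}\,S^a_x(t)S^a_y(t')-\big(i\sigma(\omega)e^{\beta_q\omega'}f\big)^{\vee}\{S^a_y(t'),S^a_x(t)\}\Big]dt\,dt' .
$$

Both kernels are evaluated at $(t,t')$. Because $\ell_f(F^*)=\overline{\ell_f(F)}$, the observable $Z_f$ is Hermitian. Therefore $(Z_f,Z_f)=\ell_f(Z_f)$ and $(Q,Z_f)=\ell_f(Q)$, and both are real.

Introduce the symbols

$$
E=e^{-\omega^2-\omega'^2},\qquad I=\int_0^\tau e^{i(\omega+\omega')t}dt,\qquad q=\tfrac i2(\omega-\omega')I,\qquad p=\epsilon\,\Xi^2E^2 .
$$

Fix $\epsilon>0$ so that $\|p\|_\lambda\le1/2$. The binomial series then defines a real even symbol $\sqrt{1-p}$ in the algebra. We use three test symbols:

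$$
f_1=\epsilon\,\Xi E^2q,\qquad f_2=Eq\sqrt{1-p},\qquad f_3=\tfrac i2(\omega+\omega')EI .
$$

All three have real kernels. Each is $I$ times a fixed symbol containing a Gaussian factor. Hence $f_j$, $\Xi f_j$ and $\sigma(\omega)e^{\beta_q\omega'}f_j$ have norms at most $Ce^{C\tau}$.

Put $\delta=\Lambda^{-\gamma}e^{C\tau}$. Integrating Lemma 3 against the kernels gives, for $f=f_1,f_2,f_3$,

$$
\frac{(Z_f,Z_f)}{NV}=\mathcal P(\Xi|f|^2)+O(\delta),\qquad
\frac{(Q,Z_f)}{NV}=\mathcal P(\bar f q)+O(\delta),
\tag{S.3}
$$

where $\bar f$ is the complex conjugate symbol. The first formula uses $u=v$. The bracket term in $Z_f$ contributes a triple nested bracket to $\ell_f(Z_f)$, which is $O(Ne^{C\tau})$ by Lemma 1 and is absorbed in the error. The second formula uses (2), $u=w$, and the differentiated form of Lemma 3.

### D. The lower bound

Write $Z_j=Z_{f_j}$. By (B3) and positivity of the inner product,

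$$
\langle Q^2\rangle\ge(Q,Q)\ge2(Q,Z_1)-(Z_1,Z_1)-\epsilon(Z_2,Z_2)-\epsilon(Z_3,Z_3).
$$

Insert (S.3). The symbols add up to

$$
\epsilon\,\Xi E^2\Big[|q|^2\big(2-p-(1-p)\big)-\tfrac14(\omega+\omega')^2|I|^2\Big]
=-\epsilon\,\omega\omega'\,\Xi E^2|I|^2=\epsilon\,|I|^2\phi(\omega)\phi(\omega'),
$$

where $\phi(\omega)=\omega\sigma(\omega)e^{-2\omega^2}$ is real and even. Also,

$$
|I|^2=\int_{-\tau}^\tau(\tau-|t|)\,e^{i(\omega+\omega')t}dt .
$$

In terms of the Hermitian observables $\bar R^{ab}_\phi(t)=\int\check\phi(s)\bar R^{ab}(t+s)\,ds$, we obtain

$$
\frac{\langle Q^2\rangle}{NV}\ge\epsilon\int_{-\tau}^\tau(\tau-|t|)\sum_{a,b}J_aJ_b\big\langle\bar R^{ab}_\phi(t)^2\big\rangle\,dt-C\delta .
\tag{S.4}
$$

The signs of the couplings have not been used so far.

Fix $a$ as in Theorem 1 and let $\nu=\nu_{M^a}/N$. Define the positive measure $d\mu=\omega\sigma(\omega)\,d\nu$. By (B3),

$$
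\langle R^{aa}_0(t)\rangle=\int\sigma(\omega)\sin(\omega t)\,d\nu .
$$

Taking one and five derivatives at $t=0$ and applying Lemma 1 gives $\int(1+\omega^4)\,d\mu\le C$.

Next, $\cosh(\beta_q\omega)\le C(1+|\omega|)\sigma(\omega)/\omega$. Lemma 2 and (B3) therefore give

$$
c\le\int\omega^4\cosh(\beta_q\omega)\,d\nu\le C\int\omega^2(1+|\omega|)\,d\mu .
$$

The part of the last integral with $|\omega|>\omega_0\ge1$ is at most $C/\omega_0$. Thus $\int_{|\omega|\le\omega_0}\omega^2d\mu\ge c$ for a fixed $\omega_0$.

Now consider

$$
\psi(t)=\langle\bar R^{aa}_\phi(t)\rangle=\int\sigma(\omega)e^{-2\omega^2}\sin(\omega t)\,d\mu .
$$

We have $\psi(0)=0$ and $|\psi''|\le C$. Since $\omega\sigma(\omega)\ge\beta\omega^2$, we also have $\psi'(0)\ge c$. Hence $\int_0^{1/2}\psi^2dt\ge c$. Using $\langle\bar R^{aa}_\phi(t)^2\rangle\ge\psi(t)^2$, we find for all $\tau\ge1$

$$
\int_{-\tau}^\tau(\tau-|t|)\,J_a^2\big\langle\bar R^{aa}_\phi(t)^2\big\rangle\,dt\ge c\tau .
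\tag{S.5}
$$

*Part (i).* Every term of the sum in (S.4) is nonnegative. Combining (3), (S.4) and (S.5) gives

$$
\kappa_N(\tau)\ge\tfrac12\beta^2V\big(c-C\Lambda^{-\gamma}e^{C\tau}\big),
$$

which implies (5).

*Part (ii).* The diagonal terms are still nonnegative. For $a\ne b$, invariance under half-turns about the spin axes gives $\langle R^{ab}_0(t)\rangle=0$. By Lemma 1, averaging $R^{ab}_0(t)$ over the spins outside $[-m,m]$ changes it by at most $Cm^{-\theta}e^{\lambda|t|}$. Together with (C1) and $\max\pi\to0$, this shows that

$$
\langle\bar R^{ab}(t)^2\rangle=\sum_r\pi(r)\langle R^{ab}_r(t);R^{ab}_0(t)\rangle\to0 .
$$

By dominated convergence, the off-diagonal terms of (S.4) vanish as $N\to\infty$ at fixed $\tau$. The bound (S.5) then proves the claim. ∎

*The current of Ref. [5].* The absolute values of the coefficients of the three-spin monomials in (A1) sum to at most

$$
CN^2\sum_{\substack{0<r,r'<N/2\\ r+r'>N/2}}(rr')^{-\alpha}\le CN^{4-2\alpha}.
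$$

The current enters the lower bound only through $\ell_{f_1}(Q)$. By the Leibniz rule and Lemma 1, replacing $\mathcal J$ by $\mathcal J'$ changes this quantity by at most $Cr_0^{1-\alpha}N^{4-2\alpha}e^{C\tau}=O(NV\delta)$. Theorem 1 therefore holds for $\mathcal J'$ too.

## S.IV. Proofs of Theorems 2 and 4

In this section the spins are classical, and $\|F\|_{L^p}=\langle|F|^p\rangle^{1/p}$. Put $W^a_x=\sum_yw(x-y)S^a_y$. Then $\mathcal J=\frac12\sum_{a,x}J_aW^a_x\dot S^a_x$ and $\nabla^a_xW^a_x=0$, so (B1) gives

$$
\langle F\mathcal J\rangle=\frac T2\sum_{a,x}J_a\langle W^a_x\nabla^a_xF\rangle .
$$

Take $F=\mathcal J(t)$ and use that $w$ is odd. This gives the exact identity

$$
C_N(t)=\frac{T}{4N^D}\sum_{a,b}J_aJ_b\sum_{x,z}\Big\langle W^a_x\big[W^b_z(t)\,\nabla^a_x\dot S^b_z(t)-\dot W^b_z(t)\,\nabla^a_xS^b_z(t)\big]\Big\rangle .
\tag{S.6}
$$

At $t=0$ it is a classical thermal sum rule; compare Ref. [16].

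For every real $u$ with $\sum_xu(x)=0$,

$$
\Big\|\sum_xu(x)S^a_x\Big\|_{L^2}^2\le\chi_N\|u\|_{\ell^2}^2,\qquad
\Big\|\sum_xu(x)\dot S^a_x\Big\|_{L^2}^2\le C\|u\|_{\ell^2}^2 .
\tag{S.7}
$$

The first bound is Parseval's identity. The second follows from $\langle\dot S_x\dot S_z\rangle=T\langle\nabla_x\dot S_z\rangle$ and $\sum_x\|\nabla_x\dot S_z\|\le C(g\max_a|J_a|+|\mathbf h|)$.

*Proof of Theorem 4.* Apply the Cauchy–Schwarz inequality and (S.7) to (S.6) at $t=0$. This gives $C_N(0)\le C(\chi_N+\sqrt{\chi_N})\Lambda$. Stationarity gives $|C_N(t)|\le C_N(0)$. ∎

*Proof of Theorem 2.* Constants may now depend on a bound for $|t|$. By (C2), $\chi_N\le C$. Hence (S.1) and (S.7) give

$$
\|W_x-W_z\|_{L^2}+\|\dot W_x-\dot W_z\|_{L^2}\le C|x-z|^\theta\Lambda^{1/2-\theta}.
\tag{S.8}
$$

By Lemma 1 we may therefore replace $W^a_x$ by $W^a_z$ in (S.6). Summing over $x$ gives

$$
C_N(t)=\frac T4\sum_{a,b}J_aJ_b\Big\langle W^a_0\big[W^b_0(t)\,\partial_tR^{ab}_0(t)-\dot W^b_0(t)\,R^{ab}_0(t)\big]\Big\rangle+O(\Lambda^{1-\theta}).
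\tag{S.9}
$$

We next replace $R_0$ by its mean. By translation invariance and (S.8), replacing $R_0$ by $R^{(m)}=m^{-1}\sum_{z=1}^mR_z$ costs $O(m^\theta\Lambda^{1-\theta})$.

The local approximation used for Theorem 1(ii), together with (C1), gives

$$
\lim_{m\to\infty}\limsup_{N\to\infty}\operatorname{Var}R^{(m)}=0 .
$$

Since $R^{(m)}$ is bounded, $\|R^{(m)}-\langle R_0\rangle\|_{L^4}$ vanishes in the same limit. The cumulant expansion and (C2) give $\langle W_0^4\rangle\le C\Lambda^2$. Hölder's inequality with exponents $4,2,4$ now allows us to replace $R_0$ in (S.9) by its mean, at a cost $o(\Lambda)$. The same argument applies to $\partial_tR_0$. By (B1), the mean is

$$
\langle R^{ab}_0(t)\rangle=-\beta\dot G_{ab}(t).
$$

Finally, let $G_{ab}(r,t)=\langle S^a_r;S^b_0(t)\rangle$. Its time derivative is $T\langle\{S^b_0(t),S^a_r\}\rangle$. By Lemma 1 and (C1), both $G_{ab}(r,t)$ and this derivative are summable against $(1+|r|)^\theta$, uniformly in $N$. Using (S.1),

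$$
\langle W^a_0W^b_0(t)\rangle=\sum_rG_{ab}(r,t)\sum_yw(y)w(y+r)=2\Lambda\,G_{ab}(t)+O(\Lambda^{1-\theta}).
$$

The same holds for the time derivative. Substitution into (S.9) gives (6). ∎

## S.V. Proof of Theorem 3

Let $J_a=J$. Then $\dot{\mathbf S}_x=J\sum_zK(x-z)\,\mathbf S_x\times\mathbf S_z$. Insert this in (2). The terms with $z=y$ vanish for classical spins, and they cancel for quantum spins because $w$ is odd.

The remaining terms contain the totally antisymmetric product $\mathbf S_x\cdot(\mathbf S_y\times\mathbf S_z)$. Antisymmetrizing the coefficient gives

$$
\mathcal J=-\frac{J^2}2\sum_{x,y,z\ \rm distinct}\Theta_{xyz}\,S^1_xS^2_yS^3_z,
$$

where, with $w_{xy}=w(x-y)$ and $K_{xy}=K(x-y)$,

$$
\Theta_{xyz}=(w_{xy}K_{xz}-w_{xz}K_{xy})+w_{yz}(K_{xy}+K_{xz})+K_{yz}(w_{xy}-w_{xz}).
$$

*The coefficients are square summable.* By antisymmetry we may assume that $y,z$ is a closest pair. Put $s=|y-z|$ and $r=|x-y|\ge s$. Then $r/2\le|x-z|\le2r$.

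Suppose first that the triangle does not wind around the ring. Then $x-y$ and $x-z$ have the same sign and differ by $s$. The first term of $\Theta$ has modulus $sK_{xy}K_{xz}$, and $|w_{xy}-w_{xz}|\le Csr^{-\alpha}$. All three terms are therefore at most $Cs^{1-\alpha}r^{-\alpha}$. The difference $w_{xy}-w_{xz}$ is where isotropy removes the slow decay $r^{1-\alpha}$.

If the triangle winds, then $r\ge cN$ and $|\Theta|\le Cs^{-\alpha}N^{1-\alpha}$. For fixed $y,z$ this happens for at most $s$ values of $x$.

Combining the two cases, for every $\alpha>1$,

$$
\frac1N\sum_{x,y,z}\Theta_{xyz}^2\le C\sum_ss^{3-4\alpha}+CN^{2-2\alpha}\sum_ss^{1-2\alpha}\le C .
$$

*The variance.* Expand the six-spin moments in $\langle\mathcal J^2\rangle$ into products of cumulants. A cumulant whose spins all come from one factor of $\mathcal J$ vanishes. For one or two spins this follows from half-turns about the spin axes, and for three spins it follows from time reversal.

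Each surviving cumulant therefore involves sites from both factors. View it as a matrix indexed by the sites from the first factor and the sites from the second. By (C2) and translation invariance, its absolute row and column sums are bounded. The Schur test then bounds its $\ell^2$ operator norm.

Each of the finitely many partitions contributes a quadratic form in $\Theta$ whose matrix is a tensor product of such matrices. Hence

$$
\langle\mathcal J^2\rangle\le C\sum_{x,y,z}\Theta_{xyz}^2\le CN,
$$

and $|C_N(t)|\le C_N(0)\le C$. ∎
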